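\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\WW}{\mathcal{W}_2}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dee}{\,\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of the Wasserstein Gaussian Approximation\\
for High-Dimensional Non-stationary Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gaussian approximation (GA) in the 2-Wasserstein distance allows one to study any Lipschitz function of a high-dimensional sample mean as if the data were Gaussian. Liu, Yang and Zhou (2025) obtained such an approximation for high-dimensional non-stationary (HDNS) time series, with an error linear in the dimension. Their proof conditions on the boundaries of blocks, truncates three times, and applies a martingale embedding theorem twice. In this paper we give a short, self-contained proof of all four cases of their theorem. The dependent blocks are coupled with a Gaussian vector in one step, and the error is controlled by one variance bound and one bias bound. The resulting rates are sharper in every case. For example, fourth moments and exponentially decaying dependence give $O(dn^{-1/2}(\log n)^{3/2})$ for $n$ observations in dimension $d$. We also deduce their companion theorem on convex sets.
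\end{abstract}

\section{Introduction}

Inference for a high-dimensional time series usually begins by replacing its sample mean with a Gaussian vector. Gaussian approximation (GA) on hyper-rectangles, as in \citet{zhangwu} and \citet{zhangcheng}, justifies this replacement for statistics of maximum type. Quadratic forms and thresholded estimators call for other distances. To cover them, \citet{lyz} developed a GA theory for high-dimensional non-stationary (HDNS) time series in the 2-Wasserstein distance and on convex sets. The purpose of this article is to give a short proof of their main theorem, the Wasserstein bound.

In what follows, $x_1,\dots,x_n$ is a centered time series in $\R^d$, and both $d$ and the law of the series may change with $n$. We put $X_n:=\sum_{i=1}^nx_i$ and let $Y_n\sim N(0,\Cov(X_n))$. The two distances of interest are
\[
\WW(U,V):=\inf\big(\E|U'-V'|^2\big)^{1/2},\qquad
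d_c(U,V):=\sup_{A}|\pr(U\in A)-\pr(V\in A)|,
\]
where $(U',V')$ ranges over couplings of the laws of $U$ and $V$, and $A$ ranges over convex Borel sets.

\subsection{Wasserstein GA for HDNS time series}

We first review the earlier work. For bounded i.i.d.\ vectors, \citet{zhai} and \citet{emz} bounded $\WW(X_n/\sqrt n,Y_n/\sqrt n)$ by a quantity typically of order $dn^{-1/2}$, up to logarithms. \citet{bonis} treated unbounded vectors by representing the score of a Gaussian convolution through an exchangeable pair, and \citet{fangkoike} extended this method to several dependence structures. Recently, \citet{fsww} combined it with Bessel's inequality and obtained a sharp fourth-moment bound for independent summands, which \citet{ruan} refined. For dependent data, see also \citet{hl} on univariate sequences and \citet{zhangxie} on local dependence and Markov chains.

For HDNS time series, \citet{mies} proved a sequential GA by blocking, and \citet[Theorem~3.1]{lyz} obtained faster rates for the full sum. We know of no proof of the latter theorem other than the original one. It follows the scheme of \citet{blw} and \citet{kw}. After truncation, $m$-dependence approximation and blocking, the blocks are made independent by conditioning on the innovations they share. A second truncation and an extension of the theorem of \citet{emz} produce a Gaussian mixture. Its random covariance matrices are then regrouped and made positive definite. A third truncation and a second use of the same theorem turn the mixture into a Gaussian vector.

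Our contribution has two parts. First, we show that the blocks need not be made independent. Only $m$-dependence approximation and blocking are kept from the scheme above. The three truncations, the conditioning and both Gaussian approximations are replaced by Lemma~\ref{lem:key}, which we prove from scratch. No central limit theorem is quoted, even for independent vectors. Beyond elementary probability, the proof uses only L\'evy's characterization of Brownian motion and Burkholder's inequality. Second, the four cases of the theorem follow from a single inequality, Proposition~\ref{prop:main}, which improves each of them.

The ingredients of Lemma~\ref{lem:key} have clear precedents, of which \citet{fsww} and \citet{ruan} are the closest. The coupling in Lemma~\ref{lem:coupling} is the one used by \citet{ruan}; it comes from stochastic localization \citep{eldan,emz}. Exchanging a pair and cutting off at the scale of the noise is the method of \citet{bonis} and \citet{fangkoike}. Our bias bound is the Bessel argument of \citet{fsww}. Covariance identities based on resampling one variable go back to \citet{chatterjee} and \citet{chenrollin}. What we add is the observation that these arguments apply to overlapping blocks once the resampling difference is conditioned on the past. We also keep the Gaussian likelihood ratio in closed form, so that two scalar inequalities take the place of the Hermite tensor expansions in those Wasserstein proofs.

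\subsection{GA on convex sets}

The companion result, \citet[Theorem~3.2]{lyz}, bounds $d_c(X_n,Y_n)$ by a minimum of two terms. We include a brief derivation for completeness. The second term follows from the Wasserstein bound. The first term rests on the Berry--Esseen theorem of \citet{fang}, as it does in the original paper, and we do not reprove that theorem.

Section~\ref{sec:prelim} describes the model and the assumptions, and Section~\ref{sec:main} states the results. The Wasserstein bounds are proved in Appendix~\ref{app:w} and the convex bounds in Appendix~\ref{app:c}.

\section{Preliminary}\label{sec:prelim}

We use $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, and set $\|U\|_s:=(\E|U|^s)^{1/s}$. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on the constants in the assumptions below. We always take $n\ge3$.

The time series has the form
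\[
x_i=(x_{i,1},\dots,x_{i,d})^\top=\mathcal G_i(\dots,e_{i-1},e_i),\qquad \E x_i=0,
\]
where the $e_i$ are i.i.d.\ and the $\mathcal G_i$ are measurable. Their dependence on $n$ is suppressed. Let $x_i^{(k)}$ be the result of replacing $e_k$ in $x_i$ by an independent copy. The physical dependence measures of \citet{wu} and their tail sums are
\[
\theta_{l,j,s}:=\max_{1\le i\le n}\|x_{i,j}-x_{i,j}^{(i-l)}\|_s,\qquad
\Theta_{m,s}:=\max_{1\le j\le d}\sum_{l\ge m}\theta_{l,j,s}.
\]
Fix $p>2$. All constants in the next two assumptions are independent of $n$ and $d$.

\begin{assumption}\label{asm:mom}
We have $\Cov(X_n/\sqrt n)\succeq\lambda_*I_d$ with $\lambda_*>0$, and either
\begin{itemize}
\item[(a)] $\max_{i,j}\E|x_{i,j}|^p\le C_p$, or
\item[(b)] $\max_{i,j}\E\exp(|x_{i,j}|)\le C_\infty$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{asm:dep}
Either
\begin{itemize}
\item[(a)] $\max_j\theta_{l,j,p}\le C(l+1)^{-\chi-1}$ for all $l\ge0$, where $\chi>1$, or
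\item[(b)] $\max_j\theta_{l,j,p}\le Ce^{-cl}$ for all $l\ge0$, where $c>0$.
\end{itemize}
\end{assumption}

These conditions are implied by those of \citet{lyz}, who require an additional logarithmic decay in Assumption~\ref{asm:dep}(a). Note that $p$ may be arbitrarily close to $2$ even under Assumption~\ref{asm:mom}(b), and that no upper bound is assumed on the eigenvalues of $\Cov(X_n/\sqrt n)$.

\section{Gaussian Approximation for HDNS Time Series}\label{sec:main}

Assumptions~\ref{asm:mom} and~\ref{asm:dep} are in force in all statements of this section. Under Assumption~\ref{asm:dep}(a), put $\gamma:=p\sqrt{\chi+1}$ and
\begin{equation}\label{eq:r}
\frac1r:=\max\left\{\frac1p,\ \frac1\gamma+\Big(\frac12-\frac1\gamma\Big)
\max\Big\{\frac2\gamma,\ \frac1\chi\Big(\frac12-\frac1p\Big)\Big\}\right\}.
\end{equation}

\subsection{Wasserstein GA}

\begin{theorem}[{\citealp[Theorem 3.1]{lyz}}]\label{thm:w}
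\leavevmode
\begin{itemize}
\item Under Assumption~\ref{asm:mom}(a),
\begin{equation}\label{eq:w1}
\WW\Big(\frac{X_n}{\sqrt n},\frac{Y_n}{\sqrt n}\Big)=
\begin{cases}
O\big(dn^{\frac1r-\frac12}\log n\big)&\text{in case \ref{asm:dep}(a)},\\
O\big(dn^{\frac1p-\frac12}\log n\big)&\text{in case \ref{asm:dep}(b)}.
\end{cases}
\end{equation}
\item Under Assumption~\ref{asm:mom}(b),
\begin{equation}\label{eq:w2}
\WW\Big(\frac{X_n}{\sqrt n},\frac{Y_n}{\sqrt n}\Big)=
\begin{cases}
O\big(dn^{\frac1{4\chi}-\frac12}(\log n)^4\big)&\text{in case \ref{asm:dep}(a)},\\
O\big(dn^{-\frac12}(\log n)^5\big)&\text{in case \ref{asm:dep}(b)}.
\end{cases}
\end{equation}
\end{itemize}
\end{theorem}

We obtain Theorem~\ref{thm:w} from the following stronger statement.

\begin{proposition}\label{prop:main}
Let $q:=\min\{p,4\}$ under Assumption~\ref{asm:mom}(a) and $q:=4$ under Assumption~\ref{asm:mom}(b). Put $a:=(q-2)/4$. For every integer $1\le m\le n$,
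\begin{equation}\label{eq:master}
\WW\Big(\frac{X_n}{\sqrt n},\frac{Y_n}{\sqrt n}\Big)\lesssim
d\,\Big\{\Theta_{m,2}+\Big(\frac mn\Big)^{a}\log n\Big\}.
\end{equation}
Consequently,
\begin{equation}\label{eq:rates}
\WW\Big(\frac{X_n}{\sqrt n},\frac{Y_n}{\sqrt n}\Big)=
\begin{cases}
O\big(dn^{-a\chi/(a+\chi)}\log n\big)&\text{in case \ref{asm:dep}(a)},\\
O\big(dn^{-a}(\log n)^{1+a}\big)&\text{in case \ref{asm:dep}(b)}.
\end{cases}
\end{equation}
\end{proposition}

The bound \eqref{eq:rates} improves the first three rates of Theorem~\ref{thm:w} by a power of $n$. In the fourth it lowers $(\log n)^5$ to $(\log n)^{3/2}$. This does not conflict with the optimality of the order $n^{1/p-1/2}$ in \citet{kmt}, which concerns all partial sums simultaneously. Like the original proof, ours constructs the coupling explicitly; see Remark~\ref{rem:explicit}.

\subsection{Convex GA}

\begin{theorem}[{\citealp[Theorem 3.2]{lyz}}]\label{thm:c}
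\leavevmode
\begin{itemize}
\item Under Assumption~\ref{asm:mom}(a),
\[
d_c(X_n,Y_n)\lesssim
\begin{cases}
\min\big\{d^{\frac74}n^{\frac9{2p}+(2-\frac3p)\frac1\chi-\frac12},\
d^{\frac56}n^{\frac2{3r}-\frac13}(\log n)^{\frac13}\big\}&\text{in case \ref{asm:dep}(a)},\\[2pt]
\min\big\{d^{\frac74}n^{\frac9{2p}-\frac12}(\log n)^2,\
d^{\frac56}n^{\frac2{3p}-\frac13}(\log n)^{\frac13}\big\}&\text{in case \ref{asm:dep}(b)}.
\end{cases}
\]
\item Under Assumption~\ref{asm:mom}(b),
\[
d_c(X_n,Y_n)\lesssim
\begin{cases}
\min\big\{d^{\frac74}n^{\frac2\chi-\frac12}(\log n)^3,\
d^{\frac56}n^{\frac1{6\chi}-\frac13}(\log n)^{\frac83}\big\}&\text{in case \ref{asm:dep}(a)},\\[2pt]
\min\big\{d^{\frac74}n^{-\frac12}(\log n)^5,\
d^{\frac56}n^{-\frac13}(\log n)^{\frac{10}3}\big\}&\text{in case \ref{asm:dep}(b)}.
\end{cases}
\]
\end{itemize}
\end{theorem}

\appendix

\section{Proof of Theorem~\ref{thm:w} and Proposition~\ref{prop:main}}\label{app:w}

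We begin with two lemmas. The first couples an arbitrary random vector with a Gaussian vector of the same covariance. The second bounds the error of this coupling for a sum of overlapping blocks.

\begin{lemma}\label{lem:coupling}
Let $W$ be a centered random vector in $\R^d$ with invertible covariance matrix $\Sigma$. Let $(B_t)_{t\ge0}$ be an independent standard Brownian motion in $\R^d$, and put
\[
V_t:=tW+B_t,\qquad Q_t:=\Sigma(I_d+t\Sigma)^{-2}.
\]
Then there is $Y\sim N(0,\Sigma)$ on the same probability space such that
\begin{equation}\label{eq:coupling}
\|W-Y\|_2\le\int_0^\infty\big\|Q_t\,\E[W-\Sigma B_t\mid V_t]\big\|_2\dee t .
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat W_t:=\E[W\mid V_t]$, which by Bayes' formula is a continuous function of $(t,V_t)$ for $t>0$. Let $\mathcal V_t:=\sigma(V_v:v\le t)$. The bridge $V_v-(v/t)V_t=B_v-(v/t)B_t$, $v\le t$, is independent of $(W,V_t)$. Hence $\hat W_t=\E[W\mid\mathcal V_t]$. Consider the innovation process of filtering theory \citep[see, e.g.,][]{kl},
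\[
\bar B_t:=V_t-\int_0^t\hat W_v\dee v=B_t+\int_0^t(W-\hat W_v)\dee v .
\]
It is a continuous $(\mathcal V_t)$-martingale, because $B_t-B_v$ and $W-\hat W_t$ have mean zero given $\mathcal V_v$ whenever $v\le t$. Its quadratic covariation is that of $B$, namely $tI_d$. By L\'evy's characterization, $\bar B$ is a standard Brownian motion.

Let $K_t:=\Sigma(I_d+t\Sigma)^{-1}$. Then $K_t'=-K_t^2$, so $\int_0^\infty K_t^2\dee t=\Sigma$ and
\begin{equation}\label{eq:Y}
Y:=\int_0^\infty K_t\dee\bar B_t\sim N(0,\Sigma).
\end{equation}
The product rule gives
\[
K_\tau V_\tau-\int_0^\tau K_t\dee\bar B_t=\int_0^\tau K_t(\hat W_t-K_tV_t)\dee t .
\]
As $\tau\to\infty$, we have $\tau K_\tau\to I_d$ and $V_\tau/\tau\to W$ in $L^2$, so the left side tends to $W-Y$ in $L^2$. Since $W-K_tV_t=(I_d+t\Sigma)^{-1}(W-\Sigma B_t)$, the integrand on the right equals $Q_t\E[W-\Sigma B_t\mid V_t]$. Minkowski's inequality yields \eqref{eq:coupling}.
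\end{proof}

\begin{lemma}\label{lem:key}
Let $2<s<4$ and let $\xi_0,\dots,\xi_N$ be independent random elements. For $1\le k\le N$, let $U_k\in\R^d$ be a centered function of $(\xi_{k-1},\xi_k)$ with $\|U_k\|_s\le M$. Suppose that $W:=\sum_{k=1}^NU_k$ has covariance $\Sigma\succeq\lambda I_d$, where $\lambda>0$. Then the vector $Y\sim N(0,\Sigma)$ of Lemma~\ref{lem:coupling} satisfies
\[
\|W-Y\|_2\le\frac{C_0}{(s-2)(4-s)}\,\lambda^{(2-s)/4}\,(NM^s)^{1/2},
\]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
We shall find a sum $T$ that has the same conditional mean as $W$ given $V_t$ and is close to $\Sigma B_t$.

\medskip\noindent\emph{Step 1: resampling.}
Write $\xi=(\xi_0,\dots,\xi_N)$, and let $\xi'$ be a copy of $\xi$ independent of $(\xi,B)$. For $0\le k\le N$, let $W^k$ be $W$ with $\xi_k$ replaced by $\xi_k'$, and define
\[
\Delta_k:=W-W^k,\qquad G_k:=\E[\Delta_k\mid\xi_0,\dots,\xi_k,\xi_k'].
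\]
The replacement affects only $U_k$ and $U_{k+1}$. Thus $(G_k,\Delta_k)$ is a function of $(\xi_{k-1},\xi_k,\xi_{k+1},\xi_k')$, with indices out of range omitted, and it is independent of $(G_l,\Delta_l)$ when $|k-l|>2$. Moreover $\|G_k\|_s\le\|\Delta_k\|_s\le4M$, so
\[
L:=\sum_k\E|\Delta_k|^s\le 2N(4M)^s .
\]
Interchanging $\xi_k$ and $\xi_k'$ shows that
\begin{equation}\label{eq:swap}
(W,W^k,G_k)\ \text{has the same law as}\ (W^k,W,-G_k).
\end{equation}
We shall use the two identities
\begin{equation}\label{eq:ident}
\sum_k\E[G_k\mid\xi]=W,\qquad
\sum_k\E[G_kG_k^\top]=\sum_k\E[G_k\Delta_k^\top]=2\Sigma .
\end{equation}
The first sum telescopes, since $\E[G_k\mid\xi]=\E[W\mid\xi_0,\dots,\xi_k]-\E[W\mid\xi_0,\dots,\xi_{k-1}]$. For the second identity, the definition of $G_k$ and \eqref{eq:swap} give $\E[G_kG_k^\top]=\E[G_k\Delta_k^\top]=2\E[G_kW^\top]$. Now sum over $k$ and use the first identity.

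\medskip\noindent\emph{Step 2: shifting the noise.}
Fix $t>0$ and put $Z:=B_t/\sqrt t$ and $u_k:=\sqrt t\,\Delta_k$. Define
\[
\psi(u,z):=\begin{cases}1-\exp(-u^\top z-|u|^2/2),&|u|\le1,\\ 2,&|u|>1,\end{cases}
\qquad T:=\frac12\sum_kG_k\,\psi(u_k,Z).
\]
For every fixed $u\in\R^d$,
\begin{equation}\label{eq:psi}
\E\,\psi(u,Z)^2\le4|u|^{s-2},\qquad \E\big(\psi(u,Z)-u^\top Z\big)^2\le5|u|^s .
\end{equation}
Indeed, for $|u|\le1$ the two expectations are $e^{|u|^2}-1\le2|u|^2$ and $e^{|u|^2}-1-|u|^2\le|u|^4$. For $|u|>1$ they are $4$ and $4+|u|^2$.

We claim that
\begin{equation}\label{eq:T}
\E[W\mid V_t]=\E[T\mid V_t].
\end{equation}
Let $f:\R^d\to\R$ be bounded and measurable, and set $F(w):=\E f(tw+\sqrt tZ)$. The law of $Z-u$ has density $\exp(-u^\top z-|u|^2/2)$ with respect to the law of $Z$, and $tW+\sqrt t(Z-u_k)=tW^k+\sqrt tZ$. Therefore
\[
\E\big[\tfrac12\psi(u_k,Z)f(V_t)\mid\xi,\xi'\big]
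=F(W)-\tfrac12\big\{F(W)+F(W^k)\big\}\mathbf 1_{\{|u_k|\le1\}} .
\]
The last term is symmetric in $(W,W^k)$, so its product with $G_k$ has mean zero by \eqref{eq:swap}. Multiplying by $G_k$, summing and using \eqref{eq:ident}, we obtain
\[
\E[Tf(V_t)]=\sum_k\E[G_kF(W)]=\E[WF(W)]=\E[Wf(V_t)],
\]
which proves \eqref{eq:T}.

\medskip\noindent\emph{Step 3: variance and bias.}
Let $\bar T:=\E[T\mid Z]$. Given $Z$, each summand of $T$ is uncorrelated with all but at most five of the summands. By \eqref{eq:psi} and H\"older's inequality,
\begin{equation}\label{eq:var}
\E|T-\bar T|^2\le\frac54\sum_k\E\big[|G_k|^2\psi(u_k,Z)^2\big]
\le5\sum_k\E\big[|G_k|^2|u_k|^{s-2}\big]\le5L\,t^{s/2-1}.
\end{equation}
Next, \eqref{eq:ident} gives $\Sigma B_t=\frac12\sum_k\E[G_ku_k^\top Z\mid Z]$. Hence
\[
\bar T-\Sigma B_t=\frac12\sum_k\E[G_kh_k\mid Z],\qquad h_k:=\psi(u_k,Z)-u_k^\top Z .
\]
For every unit vector $v$ we have $\sum_k\E(v^\top\Sigma^{-1/2}G_k)^2=2$, again by \eqref{eq:ident}. Since the $G_k$ are independent of $Z$, the Cauchy--Schwarz inequality gives
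\[
\big(v^\top\Sigma^{-1/2}(\bar T-\Sigma B_t)\big)^2\le\frac12\sum_k\E[h_k^2\mid Z].
\]
Take the supremum over $v$ and then the expectation. By \eqref{eq:psi},
\begin{equation}\label{eq:bias}
\E\big|\Sigma^{-1/2}(\bar T-\Sigma B_t)\big|^2\le\tfrac52L\,t^{s/2}.
\end{equation}

\medskip\noindent\emph{Step 4: integration.}
Diagonalizing $\Sigma$ shows that
\[
|Q_t|\le t^{-1}(1+\lambda t)^{-1/2},\qquad |Q_t\Sigma^{1/2}|\le t^{-3/2}(1+\lambda t)^{-1/2}.
\]
By \eqref{eq:T} and Jensen's inequality, the integrand in \eqref{eq:coupling} is at most $\|Q_t(T-\Sigma B_t)\|_2$. By \eqref{eq:var} and \eqref{eq:bias}, this is in turn at most
\[
|Q_t|\,\|T-\bar T\|_2+|Q_t\Sigma^{1/2}|\,\big\|\Sigma^{-1/2}(\bar T-\Sigma B_t)\big\|_2
\le4\sqrt L\;\frac{t^{s/4-3/2}}{\sqrt{1+\lambda t}} .
\]
Finally, splitting the range at $t=1/\lambda$ gives
\[
\int_0^\infty\frac{t^{s/4-3/2}}{\sqrt{1+\lambda t}}\dee t
\le\lambda^{(2-s)/4}\Big(\frac4{s-2}+\frac4{4-s}\Big)
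=\frac{8\lambda^{(2-s)/4}}{(s-2)(4-s)} .\qedhere
\]
\end{proof}

We now turn to the time series. Section~\ref{sub:prep} approximates $X_n$ by a sum of overlapping blocks. Section~\ref{sub:ga} applies Lemma~\ref{lem:key} and proves Proposition~\ref{prop:main}. Section~\ref{sub:sum} compares exponents and deduces Theorem~\ref{thm:w}.

\subsection{Preparation}\label{sub:prep}

\subsubsection{Moments}
With $q$ as in Proposition~\ref{prop:main}, we have $\Theta_{0,q}\lesssim1$. Under Assumption~\ref{asm:mom}(a) this holds because $q\le p$. Under Assumption~\ref{asm:mom}(b), apply H\"older's inequality $\|\eta\|_4^2\le\|\eta\|_p\|\eta\|_{2p/(p-2)}$ to $\eta=x_{i,j}-x_{i,j}^{(i-l)}$. The last factor is uniformly bounded, so $\theta_{l,j,4}\lesssim\theta_{l,j,p}^{1/2}$. This is summable in $l$, uniformly in $j$, in both cases of Assumption~\ref{asm:dep}; in case (a) we use $\chi>1$.

\subsubsection{Approximation by overlapping blocks}
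This step is standard \citep{wu,liulin}. Let $\HH_k:=\sigma(e_k,e_{k+1},\dots)$, and for $l\ge0$ let
\[
D_{i,l}:=\E[x_i\mid\HH_{i-l}]-\E[x_i\mid\HH_{i-l+1}]=\E[x_i-x_i^{(i-l)}\mid\HH_{i-l}].
\]
By Jensen's inequality, its $j$-th coordinate satisfies $\|D_{i,l,j}\|_s\le\theta_{l,j,s}$. Since $\E[x_i\mid\HH_{i+1}]=0$, martingale convergence gives $x_i=\sum_{l\ge0}D_{i,l}$ in $L^2$.

Burkholder's inequality \citep{burkholder} states that $\|\sum_i\zeta_i\|_s\le(s-1)\|(\sum_i\zeta_i^2)^{1/2}\|_s$ for real martingale differences $\zeta_i$ and $s\ge2$. For fixed $l$, the $D_{i,l}$ are martingale differences when listed in decreasing order of $i$. Hence, for every $J\subset\{1,\dots,n\}$,
\begin{equation}\label{eq:burk}
\Big\|\sum_{i\in J}D_{i,l,j}\Big\|_s\le3\,(\#J)^{1/2}\,\theta_{l,j,s},\qquad 2\le s\le q .
\end{equation}
For an integer $m\ge1$, define
\begin{equation}\label{eq:tilde}
\tilde x_i:=\sum_{l<m}D_{i,l}=\E[x_i\mid e_{i-m+1},\dots,e_i],\qquad \tilde X_n:=\sum_{i=1}^n\tilde x_i .
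\end{equation}
Let $N:=\lceil n/m\rceil$ and $\xi_k:=(e_{(k-1)m+1},\dots,e_{km})$. Let $U_k$ be the sum of the $\tilde x_i$ over $(k-1)m<i\le\min\{km,n\}$. Then $\tilde X_n=\sum_{k=1}^NU_k$, and $U_k$ is a centered function of $(\xi_{k-1},\xi_k)$. Sum \eqref{eq:burk} over $l$, and note that for $s\ge2$ the $L^s$ norm of a vector is at most $\sqrt d$ times the largest $L^s$ norm of its coordinates. This gives
\begin{equation}\label{eq:prep}
\|X_n-\tilde X_n\|_2\le3\sqrt{dn}\,\Theta_{m,2},\qquad
\|X_n\|_2\lesssim\sqrt{dn},\qquad
\max_k\|U_k\|_q\lesssim\sqrt{dm}.
\end{equation}

\subsubsection{Change of covariance}
Let $W$ be any centered, square-integrable vector defined jointly with $X_n$. Put $\delta:=\|X_n-W\|_2/\sqrt n$ and let $Y_W\sim N(0,\Cov(W))$. Then
\begin{equation}\label{eq:cov}
\WW(Y_W,Y_n)\le\delta\sqrt n,\qquad\text{and}\qquad
\Cov(W)\succeq\tfrac14n\lambda_*I_d\ \text{ if }\ \delta\le\tfrac12\sqrt{\lambda_*}.
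\end{equation}
For the first bound, due to \citet{gelbrich}, take $(Y_W,Y_n)$ jointly Gaussian with the covariance matrix of $(W,X_n)$. For the second, note that $\|v^\top W\|_2\ge\|v^\top X_n\|_2-\delta\sqrt n$ for every unit vector $v$.

\subsection{Gaussian approximation}\label{sub:ga}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $W=\tilde X_n$, so that $\delta\le3\sqrt d\,\Theta_{m,2}$ by \eqref{eq:prep}. If $\delta>\sqrt{\lambda_*}/2$, then \eqref{eq:master} holds because
\[
\WW(X_n,Y_n)\le2\|X_n\|_2\lesssim\sqrt{dn}\lesssim\sqrt{dn}\,\delta\lesssim d\sqrt n\,\Theta_{m,2}.
\]
Otherwise, by \eqref{eq:prep} and \eqref{eq:cov}, Lemma~\ref{lem:key} applies for every $s\in(2,q]$ with $s<4$, with
\[
\lambda=n\lambda_*/4,\qquad N\le2n/m,\qquad M\lesssim\sqrt{dm}.
\]
The triangle inequality along $X_n,W,Y_W,Y_n$ now gives, uniformly in $s$,
\[
\WW\Big(\frac{X_n}{\sqrt n},\frac{Y_n}{\sqrt n}\Big)
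\le2\delta+\frac{\WW(W,Y_W)}{\sqrt n}
\lesssim\sqrt d\,\Theta_{m,2}+\frac{d^{s/4}}{(s-2)(4-s)}\Big(\frac mn\Big)^{(s-2)/4}.
\]
If $q<4$, take $s=q$. If $q=4$, take $s=4-1/\log n$; then $(s-2)(4-s)\ge1/\log n$ and $(m/n)^{(s-2)/4}\le e^{1/4}(m/n)^{1/2}$. In both cases \eqref{eq:master} follows.

Under Assumption~\ref{asm:dep}(a) we have $\Theta_{m,2}\lesssim m^{-\chi}$, and we take $m=\lceil n^{a/(a+\chi)}\rceil$. Under Assumption~\ref{asm:dep}(b) we have $\Theta_{m,2}\lesssim e^{-cm}$, and we take $m=\min\{n,\lceil c^{-1}\log n\rceil\}$. These choices give \eqref{eq:rates}.
\end{proof}

\begin{remark}\label{rem:explicit}
In the nontrivial case the coupling is explicit. The vector $Y_W$ is the Wiener integral \eqref{eq:Y}. The vector $Y_n$ is then drawn from its conditional law given $Y_W$ in the Gaussian pair used for \eqref{eq:cov}. It is thus a linear function of $Y_W$ plus independent Gaussian noise.
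\end{remark}

\subsection{Summary of the four cases}\label{sub:sum}

\begin{proof}[Proof of Theorem~\ref{thm:w}]
We compare \eqref{eq:rates} with the stated rates. If $q=4$, then $a=1/2$ and
\[
\frac{a\chi}{a+\chi}=\frac12-\frac1{4\chi+2}.
\]
This gives \eqref{eq:w2} at once. For \eqref{eq:w1} it suffices to show that, under Assumption~\ref{asm:mom}(a),
\begin{equation}\label{eq:strict}
a>\frac12-\frac1p,\qquad\text{and in case \ref{asm:dep}(a),}\qquad \frac{a\chi}{a+\chi}>\frac12-\frac1r .
\end{equation}
If $p<4$, both inequalities follow from
\[
\frac12-\frac1r\le\frac12-\frac1p=\frac a{1+2a}<\frac a{1+a/\chi}<a .
\]
If $p\ge4$, the first inequality is trivial and the second says that $1/r>1/(4\chi+2)$. For $p<4\chi+2$ this holds because $1/r\ge1/p$. For $p\ge4\chi+2$ we have $\frac1\chi(\frac12-\frac1p)\ge\frac1{2\chi+1}$, so \eqref{eq:r} gives
\[
\frac1r\ge\frac1\gamma+\Big(\frac12-\frac1\gamma\Big)\frac1{2\chi+1}>\frac1{4\chi+2}.\qedhere
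\]
\end{proof}

\section{Proof of Theorem~\ref{thm:c}}\label{app:c}

For a convex set $A$, let $A^\epsilon$ be the set of points within distance $\epsilon$ of $A$, and let $A^{-\epsilon}$ be the set of points at distance more than $\epsilon$ from its complement. Both sets are convex. We quote two published results, neither of which was used in Appendix~\ref{app:w}.

\begin{itemize}
\item[(i)] \citep{ball,bentkus}. If $Z\sim N(0,I_d)$ and $A$ is convex, then $\pr(Z\in A^\epsilon\setminus A)$ and $\pr(Z\in A\setminus A^{-\epsilon})$ are at most $4d^{1/4}\epsilon$.

\item[(ii)] \citep[a special case of Theorem~2.1]{fang}. Let $z_i\in\R^d$ be a centered function of $(e_{i-m+1},\dots,e_i)$ with $|z_i|\le\beta$. If $W=\sum_{i=1}^nz_i$ satisfies $\Cov(W)\succeq\lambda I_d$ with $\lambda>0$, then
\[
d_c(W,Y_W)\le C_1d^{1/4}nm^2\beta^3\lambda^{-3/2},
\]
where $C_1$ is an absolute constant. (The three neighborhoods in that theorem are the indices within distance $m$, $2m$ and $3m$ of $i$.)
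\end{itemize}

The next lemma is the usual smoothing argument, which also appears in \citet{zhai} and \citet{lyz}.

\begin{lemma}\label{lem:smooth}
If $\WW(U,V)\le\delta\sqrt n$, then $d_c(U,Y_n)\le d_c(V,Y_n)+O(d^{1/6}\delta^{2/3})$.
\end{lemma}

\begin{proof}
Multiply all three vectors by $\Cov(Y_n)^{-1/2}$. This preserves $d_c$, makes $Y_n$ standard Gaussian, and allows a coupling with $\E|U-V|^2\le\delta^2/\lambda_*$. By Chebyshev's inequality,
\[
\pr(V\in A^{-\epsilon})-\frac{\delta^2}{\lambda_*\epsilon^2}\le\pr(U\in A)\le\pr(V\in A^\epsilon)+\frac{\delta^2}{\lambda_*\epsilon^2}.
\]
Hence (i) gives $d_c(U,Y_n)\le d_c(V,Y_n)+4d^{1/4}\epsilon+\delta^2/(\lambda_*\epsilon^2)$. Take $\epsilon=d^{-1/12}\delta^{2/3}$.
\end{proof}

\subsection{First term of each minimum}

Let $b:=n^{3/(2p)}$ under Assumption~\ref{asm:mom}(a) and $b:=2\log n$ under Assumption~\ref{asm:mom}(b). Let $m:=\lceil(n/b)^{1/\chi}\rceil$ under Assumption~\ref{asm:dep}(a) and $m:=\lceil c^{-1}\log n\rceil$ under Assumption~\ref{asm:dep}(b), so that $\Theta_{m,2}\lesssim b/n$. In each of the four cases,
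\[
\rho:=d^{7/4}m^2b^3n^{-1/2}
\]
is at most a constant times the first term of the minimum. It therefore suffices to show that $d_c(X_n,Y_n)\lesssim\rho$.

By Jensen's inequality, the vectors $\tilde x_i$ in \eqref{eq:tilde} inherit the moment bound of Assumption~\ref{asm:mom}. For $|y|>b$ we have $y^2\le b^{2-p}|y|^p$, and also $y^2\le b^2e^{|y|-b}$ if $b\ge2$. Thus, in both cases,
\[
\E\big[\tilde x_{i,j}^2\mathbf 1_{\{|\tilde x_{i,j}|>b\}}\big]\lesssim b^2n^{-3/2}.
\]
Let $z_{i,j}$ be $\tilde x_{i,j}\mathbf 1_{\{|\tilde x_{i,j}|\le b\}}$ minus its mean, and put $W:=\sum_iz_i$. Then $|z_i|\le2b\sqrt d$. The centered vectors $\tilde x_i-z_i$ are independent at lags $m$ and larger, so $\|\tilde X_n-W\|_2^2\lesssim mnd\,b^2n^{-3/2}$. Together with \eqref{eq:prep}, this gives
\[
\delta:=\|X_n-W\|_2/\sqrt n\lesssim\sqrt{dm}\,b\,n^{-3/4},\qquad\text{and hence}\qquad d^{1/6}\delta^{2/3}\lesssim\rho .
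\]
If $\delta>\sqrt{\lambda_*}/2$, then $1\lesssim\rho$ and there is nothing to prove. Otherwise, (ii) and \eqref{eq:cov} give $d_c(W,Y_W)\lesssim\rho$. Applying Lemma~\ref{lem:smooth} to the pairs $(X_n,W)$ and $(Y_W,Y_n)$, we conclude that
\[
d_c(X_n,Y_n)\le d_c(W,Y_W)+d_c(Y_W,Y_n)+O(\rho)\lesssim\rho .
\]

\subsection{Second term of each minimum}

Lemma~\ref{lem:smooth} with $(U,V)=(X_n,Y_n)$ gives
\[
d_c(X_n,Y_n)\lesssim d^{1/6}\,\WW\big(X_n/\sqrt n,\,Y_n/\sqrt n\big)^{2/3}.
\]
Under Assumption~\ref{asm:mom}(b), insert \eqref{eq:w2}. Under Assumption~\ref{asm:mom}(a), the inequalities \eqref{eq:strict} are strict, so \eqref{eq:w1} holds without its factor $\log n$; insert that bound. This yields the second term in all four cases and completes the proof of Theorem~\ref{thm:c}. \qed

\end{document}
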